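\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\load}{load}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Partitions of Complete Convex Geometric Graphs\\ into $k$-Planar Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the complete convex geometric graph on $n$ vertices, and let $p(n,k)$ be the least number of parts in a partition of its edges in which no edge is crossed by more than $k$ edges of its own part. Aichholzer et al.\ placed $p(n,k)$ between $(n-1)/(4.93\sqrt{k})$ and about $n/\sqrt{2k}$. We close this gap by proving that $p(n,k)>n/(\sqrt{2k}+2)-6$ for all $n$ and $k$. For $k=\binom{r-1}{2}$ and all large $n$ we obtain the exact value, $p(n,k)=\lceil n/r\rceil$. On the way we show that the maximal number of edges per vertex in a two-layer $k$-planar graph is $\sqrt{k/2}+O(1)$, which closes a gap left by Angelini et al.
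\end{abstract}

\section{Introduction}

Throughout the paper, $G=CK(n)$ is the geometric graph formed by all sides and diagonals of a convex $n$-gon. A subgraph of $G$ is identified with its edge set. Two edges \emph{cross} if they have a common interior point.

\begin{definition}
A geometric graph is \emph{$k$-planar} if each of its edges crosses at most $k$ of its other edges. We denote by $p(n,k)$ the least number of $k$-planar subgraphs into which $G$ can be partitioned.
\end{definition}

Equivalently, $p(n,k)$ is the least number of pages in a book drawing of $K_n$ with at most $k$ crossings on every edge.

\begin{question}\label{Q1}
How large is $p(n,k)$?
\end{question}

For $k=0$ this asks for the book thickness of $K_n$, which is $\lceil n/2\rceil$ for $n\geq 4$~\cite{BK79}. An optimal partition is obtained by splitting $G$ into $n$ classes of parallel edges, called \emph{directions}, and joining consecutive directions in pairs to form zig-zag paths. Partitions into larger groups of consecutive directions go back to Bla\v{z}ek and Koman (see~\cite{DPS13}). Aichholzer et al.\ used them to study Question~\ref{Q1}.

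\begin{theorem}[\cite{AOO22}]\label{Thm:Old}
For $r\geq 2$ and $k=\binom{r-1}{2}$ we have $p(n,k)\leq\lceil n/r\rceil$, with equality for $k=1$ and $n\geq 5$. For every $k\geq 1$ we have $p(n,k)\geq (n-1)/(4.93\sqrt{k})$.
\end{theorem}

For large $k$ these bounds differ by a factor of about $3.5$. The lower bound comes from estimating the number of edges in a $k$-planar subgraph of $G$. To our knowledge, the best such estimate for large $k$ is $(\sqrt2+o(1))\sqrt{k}\,n$, due to Pfister~\cite{P25}, and it reduces the factor to $2$.

No estimate of this kind can close the gap. There are $k$-planar subgraphs with about $\sqrt{k}\,n$ edges~\cite{ADF16}, so counting all edges cannot give more than about $n/(2\sqrt{k})$. Counting all crossings, as in the work on book crossing numbers~\cite{ADF16,DPS13}, cannot give more than about $n/\sqrt{3k}$. The reason is that in a union of consecutive directions, the average number of crossings on a long edge is only two thirds of the maximum.

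\medskip

In this paper we show that the partition by directions is nevertheless asymptotically optimal, and that it is exactly optimal when $k$ is a triangular number and $n$ is large.

\begin{theorem}\label{Thm:Main}
Let $n\geq 3$.
\begin{enumerate}
\item For every $k\geq 0$,
\[
\frac{n}{\sqrt{2k}+2}-6<p(n,k)\leq\left\lceil\frac{n}{\sqrt{2k}+1/2}\right\rceil .
\]
\item If $k=\binom{r-1}{2}$ with $r\geq 2$, then $n/r-6<p(n,k)\leq\lceil n/r\rceil$. Moreover, there is an $n_0(r)$ such that $p(n,k)=\lceil n/r\rceil$ for all $n\geq n_0(r)$.
\end{enumerate}
\end{theorem}

Thus $p(n,k)=(1+o(1))\,n/\sqrt{2k}$ whenever $k\to\infty$ and $k=o(n^2)$. In terms of books, an optimal $p$-page drawing of $K_n$ has $(1+o(1))\,n^2/(2p^2)$ crossings on its most crossed edge whenever $p\to\infty$ and $p=o(n)$. We do not determine the exact value of $p(n,k)$ for non-triangular $k$, and we do not try to estimate $n_0(r)$.

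\medskip

The proof counts only long edges. This leads to a second class of graphs.

\begin{definition}
A \emph{two-layer graph} is a geometric graph with vertices $a_0,\ldots,a_s,b_t,\ldots,b_0$ in convex position, in this cyclic order ($s,t\geq 0$), all of whose edges have the form $[a_i,b_j]$.
\end{definition}

These graphs have the same crossing patterns as straight-line drawings between two parallel lines. Angelini, Da Lozzo, F\"orster and Schneck~\cite{ADFS20} found their maximal density under $k$-planarity for $k\leq 5$. For large $k$ they bounded the number of edges per vertex from above by $\frac{125}{96}\sqrt{k}$, and gave a construction with $\lfloor\sqrt{k/2}\rfloor$. We show that the constant of the construction is the right one.

\begin{theorem}\label{Thm:Two}
A $k$-planar two-layer graph on $N$ vertices has at most $1+(1+\sqrt{k/2})(N-2)$ edges. If $k=\binom{r-1}{2}$ with $r\geq 2$, then it has at most $1+r(N-2)/2$ edges, and this is tight up to an additive term $O(r^2)$.
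\end{theorem}

Our approach resembles the treatment of blockers for simple Hamiltonian paths by Keller and Perles~\cite{KP18}. There, the decomposition into directions gives a count with no room to spare, and comparison with zig-zag paths forces the structure of every set that attains the count. Here we compare a $k$-planar graph with a non-crossing caterpillar that runs along its side. A count along the caterpillar shows that, for $k=\binom{r-1}{2}$, the graph is no denser than $r$ consecutive directions. Wherever the count is tight, the caterpillar must be a zig-zag path and the graph must consist of $r$ consecutive directions.

Two other earlier ideas are related to ours. The caterpillar is a two-layer relative of the triangulations with few crossings of Firman et al.~\cite{FGK24}. The count uses the positivity of the Fej\'er kernel, at a point where~\cite{P25} uses maximum cuts of circulant graphs. The only external result we rely on is the case $k=0$, from~\cite{BK79}.

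\section{Notations and Observations}
\label{sec:Preliminaries}

Label the vertices of $G$ cyclically by the elements of $\Z_n$. As in~\cite{KP18}, $D(i)$ is the set of edges $[x,y]$ with $x+y\equiv i \pmod n$, and the \emph{order} of $[x,x+\ell]$ is $\min(\ell,n-\ell)$.

For a subgraph $H$, let $e_L(H)$ be the number of its edges of order at least $L$. If $1\leq L\leq n/2$, then every vertex of $G$ lies on $n-2L+1$ such edges, so
\begin{equation}\label{Eq:Long}
e_L(G)=n(n-2L+1)/2 .
\end{equation}

The first observation is the construction behind Theorem~\ref{Thm:Old}. We recall its proof.

\begin{observation}\label{Obs1}
A union of at most $r$ consecutive directions is $\binom{r-1}{2}$-planar.
\end{observation}

\begin{proof}
Let $e=[x,x+\ell]\in D(i)$ with $1\leq\ell\leq n/2$. No edge of $D(i)$ crosses $e$. For $d\geq1$, an edge of $D(i+d)$ that crosses $e$ has the form $[x+h,x+\ell+d-h]$ with $1\leq h<\ell$. If $h\geq d$, both its endpoints lie in the arc $x,\ldots,x+\ell$, which is impossible. So at most $d-1$ edges of $D(i+d)$ cross $e$, and by symmetry the same holds for $D(i-d)$. If $c$ of the chosen directions precede $D(i)$, then $e$ is crossed at most $\binom c2+\binom{r-1-c}{2}\leq\binom{r-1}{2}$ times.
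\end{proof}

In a two-layer graph we write $(i,j)$ for the segment $[a_i,b_j]$, and call $i+j$ its \emph{level}. The segments $(i,j)$ and $(i',j')$ cross if and only if $(i-i')(j-j')<0$. We put $M=s+t$, so that the graph has $M+2$ vertices.

\begin{observation}\label{Obs2}
Let $n/3<L\leq n/2$, and let $H$ be a non-empty $k$-planar subgraph of $G$ whose edges all have order at least $L$. Then the boundary of the polygon splits into four consecutive paths
\[
\langle a_0,\ldots,a_s\rangle,\qquad I_1,\qquad \langle b_t,\ldots,b_0\rangle,\qquad I_0,
\]
with the following properties.
\begin{enumerate}
\item The lengths $\ell_0$ of $I_0$ and $\ell_1$ of $I_1$ are at least $L$. Hence $M=n-\ell_0-\ell_1\leq n-2L$.
\item Both $f_0=[a_0,b_0]$ and $f_1=[a_s,b_t]$ belong to $H$, and every edge of $H$ either has the form $[a_i,b_j]$ or crosses $f_0$ or $f_1$.
\end{enumerate}
In particular, all but at most $2k$ edges of $H$ form a two-layer graph.
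\end{observation}

\begin{proof}
Let $f_0$ be an edge of $H$ of smallest order, and call this order $\ell_0$. Relabel so that $f_0=[0,m]$ with $m=n-\ell_0$, and let $I_0=\langle m,\ldots,n-1,0\rangle$. No other edge of $H$ has both endpoints on $I_0$. Hence every edge that does not cross $f_0$ has the form $[x,y]$ with $0\leq x<y\leq m$.

Among these edges choose $f_1=[u,v]$ with $v-u$ minimal (possibly $f_1=f_0$), and let $I_1=\langle u,\ldots,v\rangle$. Suppose that $[x,y]\in H$ crosses neither $f_0$ nor $f_1$. By minimality, $[x,y]$ is not properly nested in $f_1$. If $y\leq u$ or $x\geq v$, then $m\geq(y-x)+(v-u)\geq 2L>n-L$, a contradiction. Therefore $x\leq u$ and $v\leq y$. Put $a_i=i$ for $0\leq i\leq u$, and $b_j=m-j$ for $0\leq j\leq m-v$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Two}}
\label{sec:Two}

We first prove a counting statement about periodic words, and then attach such a word to each two-layer graph.

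Let $(w_z)_{z\in\Z}$ be a word in the letters $\mathsf a,\mathsf b$. A \emph{pair} is an ordered pair $(\sigma,\tau)$ of integers with $\sigma<\tau$, $w_\sigma=\mathsf b$ and $w_\tau=\mathsf a$. Its \emph{length} is $\tau-\sigma$, and it \emph{covers} the integers $z$ with $\sigma\leq z\leq\tau$.

\begin{definition}
A \emph{$k$-system of period $M$} consists of such a word and a set of pairs, called \emph{links}, both invariant under translation by $M$, such that every integer is covered by at most $k$ links. We write $\load(z)$ for the number of links that cover $z$, and $\lambda$ for the number of links with $1\leq\sigma\leq M$.
\end{definition}

Fix an integer $W\geq 1$. Let $\beta_z$ be the number of $\mathsf b$'s among $w_z,\ldots,w_{z+W-1}$. Call a pair \emph{exceptional} if it is a link of length greater than $W$, or a non-link of length less than $W$.

\begin{proposition}\label{Prop1}
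Every $k$-system of period $M$ satisfies
\[
(W+1)\lambda=\Big(k+\frac{W^2}{8}\Big)M-\Delta ,
\]
where $\Delta$ is the following sum of non-negative terms:
\[
\Delta=\sum_{z=1}^M\big(k-\load(z)\big)+\frac12\sum_{z=1}^M\Big(\beta_z-\frac W2\Big)^2+\sum_{\substack{(\sigma,\tau)\text{ exceptional}\\ 1\leq\sigma\leq M}}\big|W-(\tau-\sigma)\big| .
\]
\end{proposition}

\begin{proof}
A link of length $d$ covers $d+1$ integers, and $W+1=(d+1)+(W-d)$. Summing over the links of one period gives
\begin{equation}\label{Eq:Split}
(W+1)\lambda=\sum_{z=1}^M\load(z)+P-\sum_{\substack{(\sigma,\tau)\text{ exceptional}\\ 1\leq\sigma\leq M}}\big|W-(\tau-\sigma)\big| ,
\end{equation}
where $P=\sum_{d=1}^{W-1}(W-d)N_d$, and $N_d$ is the number of $z\in\{1,\ldots,M\}$ with $w_z=\mathsf b$ and $w_{z+d}=\mathsf a$.

By periodicity, $N_d$ is also the number of $z\in\{1,\ldots,M\}$ with $w_z=\mathsf a$ and $w_{z+d}=\mathsf b$. Two positions at distance $d<W$ lie together in exactly $W-d$ intervals of $W$ consecutive integers. Counting, in each such interval, the choices of two positions with different letters, we get
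\[
2P=\sum_{z=1}^M\beta_z(W-\beta_z)=\frac{W^2M}{4}-\sum_{z=1}^M\Big(\beta_z-\frac W2\Big)^2 .
\]
Substituting this in~\eqref{Eq:Split} proves the claim.
\end{proof}

If $k=\binom{r-1}{2}$ with $r\geq3$, we put $q=r-2$ and choose $W=2q$. Then $k+W^2/8=q(2q+1)/2$, and the proposition becomes
\begin{equation}\label{Eq:Tri}
\lambda=\frac{qM}{2}-\frac{\Delta}{W+1}\leq\frac{qM}{2}.
\end{equation}

\medskip

\noindent Now let $B$ be a $k$-planar two-layer graph with $M\geq1$. For $0\leq i<s$, let $J(i)$ be the largest $j$ such that $(i',j)\in B$ for some $i'\leq i$, or $0$ if there is no such edge. Put $J(-1)=0$ and $J(s)=t$.

The segments $(i,j)$ with $J(i-1)\leq j\leq J(i)$ form a non-crossing caterpillar with exactly one segment on each level $0,\ldots,M$. They need not belong to $B$. Denote the segment on level $z$ by $Q_z=(i_z,j_z)$. For $1\leq z\leq M$, \emph{step} $z$ leads from $Q_{z-1}$ to $Q_z$. We set $w_z=\mathsf a$ if it increases the first coordinate, and $w_z=\mathsf b$ if it increases the second. The caterpillar is a zig-zag path precisely where the letters alternate.

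Every edge $(i,j)\in B$ satisfies $j\leq J(i)$. So if it is not one of the $Q_z$, then $j<J(i-1)$. In this case the step $\sigma$ at which the second coordinate passes from $j$ to $j+1$ comes before the step $\tau$ at which the first passes from $i-1$ to $i$. We call $(\sigma,\tau)$ the \emph{link} of the edge. Different edges have different links. Extend the word and the links periodically, with period $M$.

\begin{proposition}\label{Prop2}
This construction yields a $k$-system. The level of an edge with link $(\sigma,\tau)$ lies between $\sigma$ and $\tau-1$. It equals $(\sigma+\tau-1)/2$ if the letters $w_\sigma,\ldots,w_\tau$ alternate.
\end{proposition}

\begin{proof}
For $0\leq z\leq M$, let $X_z$ be the set of edges $(i,j)\in B$ with $i>i_z$ and $j<j_z$. Suppose that $X_z\neq\emptyset$. Then $i_z<s$ and $J(i_z)\geq j_z\geq1$, so $B$ contains an edge $(i',J(i_z))$ with $i'\leq i_z$. This edge crosses every member of $X_z$. Hence $|X_z|\leq k$.

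An edge with link $(\sigma,\tau)$ belongs to $X_z$ exactly when $\sigma\leq z<\tau$. If $w_z=\mathsf b$, no link ends at $z$, so $\load(z)\leq|X_z|$. If $w_z=\mathsf a$, no link starts at $z$, so $\load(z)\leq|X_{z-1}|$. Thus all loads are at most $k$.

Finally, let $(i,j)$ have link $(\sigma,\tau)$. Then $i$ is the number of $\mathsf a$'s among $w_1,\ldots,w_\tau$, and $j$ is the number of $\mathsf b$'s among $w_1,\ldots,w_{\sigma-1}$. So $i+j$ equals $\sigma-1$ plus the number of $\mathsf a$'s among $w_\sigma,\ldots,w_\tau$. This number is between $1$ and $\tau-\sigma$, and it is $(\tau-\sigma+1)/2$ in the alternating case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Two}]
Let $B$ be a $k$-planar two-layer graph and $M=N-2$. The case $M=0$ is trivial. Otherwise $|B|\leq M+1+\lambda$.

If $k=0$, then $\lambda=0$, and both bounds hold. If $k\geq1$, apply Proposition~\ref{Prop1} with $W=\lfloor\sqrt{8k}\rfloor$ to get
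\[
\frac{\lambda}{M}\leq\frac{k}{W+1}+\frac W8\leq\sqrt{k/8}+\sqrt{k/8}=\sqrt{k/2}.
\]
If $k=\binom{r-1}{2}$ with $r\geq3$, then~\eqref{Eq:Tri} gives $|B|\leq 1+rM/2$.

For tightness, take $|s-t|\leq1$ and all edges $(i,j)$ with $0\leq i-j<r$. There are $rN/2-O(r^2)$ of them. If $a_i$ is labelled $i$ and $b_j$ is labelled $N-1-j$, they lie in $r$ consecutive directions of $CK(N)$. So the graph is $\binom{r-1}{2}$-planar by Observation~\ref{Obs1}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{sec:proof}

Put $\rho=r$ if $k=\binom{r-1}{2}$ for some $r\geq2$, and $\rho=\sqrt{2k}+2$ otherwise. In both cases $2\leq\rho\leq\sqrt{2k}+2$ and $2k<\rho^2$. By Observation~\ref{Obs2} and Theorem~\ref{Thm:Two}, every $k$-planar subgraph $H$ of $G$ satisfies
\begin{equation}\label{Eq:Part}
e_L(H)\leq\frac{\rho\,(n-2L+1)}{2}+2k\qquad\text{for } n/3<L\leq n/2 .
\end{equation}
This will give all of Theorem~\ref{Thm:Main} except the exact value. For the exact value we must get rid of the term $2k$, and we do so by averaging over $L$.

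\begin{proposition}\label{Prop3}
Let $r\geq3$ and $k=\binom{r-1}{2}$. There is a constant $C=C(r)$ such that for all sufficiently large $n$, every $k$-planar subgraph $H$ of $G$ satisfies
\[
\sum_{n/3<L\leq 2n/5}\big(e_L(H)+e_{L+1}(H)-r(n-2L)\big)\leq C .
\]
\end{proposition}

\begin{proof}
Put $q=r-2$ and $W=2q$. All implied constants depend only on $r$. Denote the summand by $g(L)$. By~\eqref{Eq:Part} we have $g(L)\leq4k$, so it is enough to show that $g(L)>0$ for only $O(1)$ values of $L$.

Let $L_1$ be the smallest such value, if there is one. Then $e_{L_1}(H)>r(n-2L_1)/2$. Apply Observation~\ref{Obs2} to the edges of $H$ of order at least $L_1$, and let $B$ be the resulting two-layer graph. We have $M\leq n-2L_1$ and
\[
r(n-2L_1)/2-2k\leq|B|\leq1+rM/2 .
\]
Consequently,
\begin{equation}\label{Eq:Near}
|B|\geq rM/2-2k,\qquad M\geq n-2L_1-O(1),\qquad \ell_0,\ell_1\leq L_1+O(1).
\end{equation}
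In particular, $|B|>k$ for large $n$. We proceed in four steps.

\begin{enumerate}
\item \emph{An edge of $H$ of order at least $L_1$ that is not in $B$ has order at most $L_1+O(1)$.}

By symmetry, assume that such an edge $f$ crosses $f_0$, so that one of its endpoints is an interior vertex of $I_0$. The other endpoint is not an interior vertex of $I_1$, since otherwise $f$ would cross all edges of $B$. By symmetry again, let it be $a_i$.

Then $f$ crosses every edge $(i',j')\in B$ with $i'<i$, so there are at most $k$ of these. By Theorem~\ref{Thm:Two}, the remaining edges of $B$ number at most $1+r(M-i)/2$. Comparison with~\eqref{Eq:Near} gives $i=O(1)$. The order of $f$ is at most $\ell_0+i$, as claimed.

\item \emph{Near all but $O(1)$ levels, $B$ consists of $r$ consecutive directions.}

Consider the $k$-system of $B$, and let $\mu$ be the number of segments $Q_z$ that are not in $B$. By~\eqref{Eq:Tri},
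\[
|B|=M+1-\mu+\lambda=1+\frac{rM}{2}-\mu-\frac{\Delta}{W+1}.
\]
Hence~\eqref{Eq:Near} gives $\mu=O(1)$ and $\Delta=O(1)$.

Call $y\in\{1,\ldots,M\}$ \emph{bad} if $Q_y\notin B$, or $\load(y)<k$, or $\beta_y\neq q$, or $y$ is covered by an exceptional pair. Every non-zero term of $\Delta$ is at least $1/2$, and every exceptional pair has length at most $W+\Delta$. So there are $O(1)$ bad indices. Call $z$ \emph{regular} if $4W<z\leq M-4W$ and no index within distance $4W$ of $z$ is bad. All but $O(1)$ levels are regular.

Let $z$ be regular. We claim that the letters $w_{z-3W},\ldots,w_{z+3W}$ alternate. Let $y$ and $y+1$ be two positions in this range.
\begin{itemize}
\item Suppose that $w_y=w_{y+1}=\mathsf b$. Since $\beta_{y+1}=q<W$, there is a pair $(y+1,\tau)$ of length less than $W$. It is not exceptional, so it is a link. Every link covering $y$ also covers $y+1$. Thus $\load(y+1)>\load(y)=k$, a contradiction.
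\item Suppose that $w_y=w_{y+1}=\mathsf a$. Since $\beta_{y-W+1}=q>0$, we find in the same way a link $(\sigma,y)$. Every link covering $y+1$ also covers $y$. Thus $\load(y)>\load(y+1)=k$, again a contradiction.
\end{itemize}

Now let $|y-z|\leq2W$. A link covering $y$ has length at most $W$, so it lies in the alternating range. Its length is therefore odd, and hence less than $W$. It follows that
\begin{equation}\label{Eq:Local}
\text{the links covering $y$ are exactly the pairs of length less than $W$ covering $y$.}
\end{equation}
By Proposition~\ref{Prop2}, the edges of $B$ on level $y$ are $Q_y$ and the edges with links $(y-h,y+1+h)$, where $0\leq h<q$ and $w_{y-h}=\mathsf b$. So the number of these edges depends only on the letter $w_y$, and two consecutive levels in this range together carry $q+2=r$ edges.

Let $F(y)$ be the number of edges of $B$ of level at most $y$, and put
\[
\Phi(y)=F(y)+F(y-1)-ry .
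\]
We have just shown that $\Phi(z+1)=\Phi(z)$ for every regular $z$.

\item \emph{If $z_1,z_2$ are regular and $z_2-z_1>W$, then $\Phi(z_2)\leq\Phi(z_1)$.}

Choose $z_3\in\{z_2,z_2+1\}$ with $w_{z_3}=w_{z_1}$, and put $M'=z_3-z_1$. Then $\Phi(z_3)=\Phi(z_2)$, and $w_{z_1+h}=w_{z_3+h}$ for $|h|\leq W$. Say that a link \emph{straddles} $y$ if $\sigma\leq y<\tau$. By~\eqref{Eq:Local}, translation by $M'$ maps the links straddling $z_1$ bijectively onto those straddling $z_3$. By Proposition~\ref{Prop2}, it increases their levels by $M'$.

Repeat the word $w_{z_1+1},\ldots,w_{z_3}$ periodically. As links, take the $\lambda'$ original links with $z_1<\sigma\leq z_3$, together with their translates by multiples of $M'$. By the previous paragraph these are pairs of the new word, and the loads of $z_1+1,\ldots,z_3$ are unchanged. We thus have a $k$-system of period $M'$, and~\eqref{Eq:Tri} gives $\lambda'\leq qM'/2$.

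Return to $B$. The number of links of level at most $y$ equals the number of links with $\sigma\leq y$, minus the number of links that straddle $y$ and have level greater than $y$. The subtracted term is the same for $y=z_1$ and for $y=z_3$. Hence exactly $\lambda'$ links have their level in $\{z_1+1,\ldots,z_3\}$. Adding at most $M'$ edges $Q_y$, we get
\[
F(z_3)-F(z_1)\leq M'+\lambda'\leq rM'/2 .
\]
The levels $z_1$ and $z_3$ carry equally many edges, so also $F(z_3-1)-F(z_1-1)\leq rM'/2$. The sum of these two inequalities is $\Phi(z_3)\leq\Phi(z_1)$.

\item \emph{We have $g(L)\leq0$ for all but $O(1)$ values of $L$ with $L_1\leq L\leq 2n/5$.}

Put $z_1=L-\ell_0$ and $z_2=n-L-\ell_0$, so that $z_2-z_1=n-2L>W$. By~\eqref{Eq:Near} and steps~1 and~2, for all but $O(1)$ of these $L$ the levels $z_1,z_2$ are regular, and all edges of $H$ of order at least $L$ belong to $B$.

An edge on level $y$ splits the boundary of the polygon into paths of lengths $\ell_0+y$ and $n-\ell_0-y$. So its order is at least $L$ if and only if $z_1\leq y\leq z_2$, and at least $L+1$ if and only if $z_1<y<z_2$. Therefore
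\begin{align*}
e_L(H)+e_{L+1}(H)&=F(z_2)-F(z_1-1)+F(z_2-1)-F(z_1)\\
&=\Phi(z_2)-\Phi(z_1)+r(n-2L).
\end{align*}
By step~3, this is at most $r(n-2L)$.
\end{enumerate}
Since $g(L)\leq0$ for $L<L_1$, the proposition follows.
\end{proof}

The main theorem now follows by summing over the parts of a partition.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Split the $n$ directions into $\lceil n/r\rceil$ groups of at most $r$ consecutive directions. By Observation~\ref{Obs1}, this shows that $p(n,k)\leq\lceil n/r\rceil$ whenever $\binom{r-1}{2}\leq k$. The largest such $r$ satisfies $\binom r2>k$, and hence $r>\sqrt{2k}+1/2$. This proves both upper bounds.

For the two lower bounds it suffices to show that $p=p(n,k)$ exceeds $n/\rho-6$. We may assume that $n\geq12$, since otherwise $n/\rho-6$ is negative. Let $L=\lfloor n/3\rfloor+1$ and $T=n-2L+1$, so that $T+1\geq n/3$. Summing~\eqref{Eq:Part} over the parts of an optimal partition and using~\eqref{Eq:Long}, we obtain
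\[
p\geq\frac{nT}{\rho T+4k}=\frac n\rho-\frac{4kn}{\rho(\rho T+4k)} .
\]
If $k=0$, the last term vanishes. If $k\geq1$, then $4k\geq\rho$, so $\rho T+4k\geq\rho n/3$. The last term is then at most $12k/\rho^2$, which is less than $6$.

It remains to prove the exact formula for $k=\binom{r-1}{2}$. The case $r=2$ is the result of~\cite{BK79}, so let $r\geq3$. Put
\[
S=\sum_{n/3<L\leq2n/5}(n-2L)\geq\Big(\frac n{15}-1\Big)\frac n5 .
\]
By~\eqref{Eq:Long}, $e_L(G)+e_{L+1}(G)=n(n-2L)$. Summing Proposition~\ref{Prop3} over the parts of an optimal partition therefore gives
\[
nS\leq p\,(rS+C).
\]
If $p<n/r$, then $pr\leq n-1$, and we get $S\leq pC\leq nC$. This is false for large $n$. Hence $p\geq\lceil n/r\rceil$ for all $n\geq n_0(r)$.
\end{proof}

\end{document}
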